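\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.7]{geometry}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Pp{\mathbb{P}}
\newcommand\Sp{\mathbb{S}}
\newcommand\eps{\varepsilon}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}

\title{Graph manifolds as boundaries of Milnor fibers\\ of non-isolated surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed oriented $3$-manifold is a graph manifold if and only if it is finitely covered by the boundary of the Milnor fiber of a smoothing of a reduced complex surface singularity. We also determine which Seifert rational homology spheres with three singular fibers over the sphere are themselves such boundaries. Infinitely many Stein fillable ones are not.
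\end{abstract}

\section{Introduction}

The topology of isolated singularities of complex surfaces rests on two results from the early sixties. Mumford \cite{Mum61} showed that the link of a normal singularity is obtained by plumbing circle bundles along a resolution graph, so that it is a \textbf{graph manifold} in the sense of Waldhausen \cite{Wal67}. Grauert \cite{Gra62} supplied the converse: the graphs which occur are the connected negative definite ones. When an isolated singularity is smoothed, its link becomes the boundary of the Milnor fiber.

For a non-isolated singularity, the boundary of the Milnor fiber is still a closed oriented $3$-manifold, but it differs in general from the link. Michel and Pichon \cite{MP16}, and Némethi and Szilárd \cite{NS12}, proved that it is a graph manifold for reduced hypersurfaces of $\C^3$. Fernández de Bobadilla and Menegon Neto \cite{FM14} treated total spaces with an isolated singularity. The general theorem is due to Curmi \cite{Cur19a}: if $(X,0)$ is any germ of $3$-dimensional complex variety and $f$ is a reduced holomorphic function whose zero locus contains the singular locus of $X$, then the boundary of the Milnor fiber of $f$ is represented by an orientable plumbing graph. We call \textbf{Milnor boundary} a connected oriented $3$-manifold obtained in this way.

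Curmi asks for the counterpart of Grauert's theorem: which graph manifolds are Milnor boundaries? To our knowledge, the available answers concern particular families. Many boundaries are computed in \cite{MPW07, MPW09, NS12, Cur19b}, and Ghaed Sharaf and Süss \cite{GS26} realize certain non-standard contact lens spaces. Links of normal singularities are Milnor boundaries, as a consequence of the work of Laufer \cite{Lau80} and of Bogomolov and de Oliveira \cite{BdO97}. In the other direction, a Milnor fiber is a Stein domain. This excludes the Poincaré sphere with its reversed orientation, by a theorem of Lisca \cite{Lis98}, and the other Seifert manifolds listed by Lecuona and Lisca \cite{LL11}.

The literal converse of Curmi's theorem is therefore false. Our main result is that it holds up to finite coverings, for each of the two orientations.

\begin{mainthm}\label{thm virtual}
A closed connected oriented $3$-manifold is a graph manifold if and only if one of its finite covers, with the induced orientation, is a Milnor boundary.
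\end{mainthm}

We deduce it from an explicit realization criterion, in which no covering is taken.

\begin{defn}\label{def admissible}
Let $\Gamma$ be a connected orientable plumbing graph without loops, with Euler numbers $e_v$. Split its vertices into two sets $N$ and $P$, one of which may be empty. Among the edges with both ends in $P$, choose some disjoint \textbf{pairs}, each made of two edges with the same ends and the same sign. For $v\in P$, let $d_v$ be the number of edges at $v$ which belong to a pair, and $s_v$ the number of remaining edges from $v$ to $P$. We call $\Gamma$ \textbf{admissible} if these choices can be made so that:
\begin{enumerate}
\item the full subgraph on $N$ has only $\oplus$ edges and is negative definite;
\item $e_v\geq s_v-d_v$ for every $v\in P$.
\end{enumerate}
\end{defn}

\begin{mainthm}\label{thm admissible}
The graph manifold of every admissible graph is a Milnor boundary.
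\end{mainthm}

There is no condition on the genera, and $P=\emptyset$ gives Grauert's class. Taking $N=\emptyset$ and no pairs, we see that any connected graph without loops, with any genera and signs, occurs as soon as its Euler numbers are at least its valencies. Moreover, any plumbing graph without loops becomes admissible after adding one vertex of Euler number $0$, joined to each old vertex by enough pairs. So there are no forbidden subgraphs, in contrast with resolution graphs.

One could hope to remove the covering from Theorem \ref{thm virtual} by assuming Stein fillability. We show that this fails, by solving the problem exactly for a first class of Seifert manifolds. For $e_0\in\Z$ and rational numbers $1>r_1\geq r_2\geq r_3>0$, let $M(e_0;r_1,r_2,r_3)$ be given by the star-shaped graph with all genera zero, central Euler number $e_0$, and legs $(-a_1,\dots,-a_n)$, where $a_j\geq2$ and $1/r_i=[a_1,\dots,a_n]:=a_1-1/(a_2-\cdots)$.

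\begin{mainthm}\label{thm seifert}
Suppose that $e:=e_0+r_1+r_2+r_3\neq0$. Then $M(e_0;r_1,r_2,r_3)$ is a Milnor boundary if and only if
$$e<0,\qquad\text{or}\qquad e_0\geq0,\qquad\text{or}\qquad e_0=-1\ \text{ and }\ r_1+r_2\geq1.$$
\end{mainthm}

In particular, the manifolds with $e_0=-2$ and $r_1+r_2+r_3>2$ are not Milnor boundaries. They are Stein fillable, since all their Euler numbers are at most $-2$, see \cite{Gom98}. An example is the Brieskorn sphere with reversed orientation $-\Sigma(2,3,7)=M(-2;\frac67,\frac23,\frac12)$. We do not obtain an exact characterization for all graph manifolds, and our constructions do not address the realization problem for hypersurfaces of $\C^3$.

To prove Theorem \ref{thm admissible}, we assemble a smooth threefold around a compact curve, together with a function, and then contract the curve. Obtaining smoothings of non-normal surfaces by contraction is a known idea in the isolated case, see Stevens \cite{Ste15}. Here the zero fiber crosses itself along one rational curve for each vertex of $P$, and in the boundary of the Milnor fiber the two sheets merge into a single circle bundle. The coverings used for Theorem \ref{thm virtual} are of the kind found in \cite{KL98, Neu97}. The obstruction in Theorem \ref{thm seifert} combines Curmi's theorem with results of Wu \cite{Wu06} and Matkovič \cite{Mat16} in contact topology.

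\tableofcontents

\section{Background material}

We fix the conventions and state the results used in the construction. Diffeomorphisms and coverings of $3$-manifolds always preserve orientations.

\subsection{Milnor fibers}

Let $(X,0)\subset(\C^n,0)$ be a reduced germ of pure dimension $3$. Let $f\colon(X,0)\to(\C,0)$ be a holomorphic function, not a zero divisor, whose zero locus $V(f)$ contains the singular locus of $X$. Its \textbf{Milnor fiber} is $F=\{p\in X: f(p)=\delta,\ \|p\|^2\leq\eps\}$, for $0<\delta\ll\eps\ll1$. The complex structure orients $F$ and $\partial F$.

We will compute $\partial F$ on a modification of $X$, with a convenient distance function. If $Z$ is a compact analytic subset of a complex manifold $Y$, a \textbf{rug function} is a subanalytic function $\rho\geq0$ of class $C^2$, defined near $Z$, with zero set $Z$. The following standard fact is proved in Appendix \ref{appendix}.

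\begin{lemma}\label{lemma rug}
Let $t$ be a nowhere locally constant holomorphic function on $Y$ which vanishes on $Z$. The diffeomorphism type of $\{t=\delta,\ \rho=\eps\}$, for $0<\delta\ll\eps\ll1$, does not depend on the rug function $\rho$.
\end{lemma}

\subsection{Graph manifolds}

A \textbf{graph manifold} is a closed oriented $3$-manifold which can be cut along disjoint tori into Seifert pieces. By geometrization and \cite{Som81}, these are the manifolds of zero simplicial volume. Hence a manifold is a graph manifold if and only if its prime summands are, and if and only if one of its finite covers is.

An \textbf{orientable plumbing graph} $\Gamma$ has an Euler number $e_v\in\Z$ and a genus $g_v\geq0$ at each vertex, and a sign $\oplus$ or $\ominus$ on each edge. We denote by $M_\Gamma$ the plumbed manifold, with the conventions of \cite{Neu81, Cur19a}. Its piece at $v$ is a circle bundle over a surface with boundary. The fibers of the neighbouring pieces give a section over the boundary, and $e_v$ is the Euler number relative to this section. If $\Gamma$ is the dual graph of a compact curve with simple normal crossings in a smooth surface, then $M_\Gamma$ is a small level of any rug function of the curve \cite{Mum61}. We use four moves of Neumann's calculus \cite{Neu81}.
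\begin{itemize}
\item[{[R0]}] Reversing the orientations of the base and of the fiber at a vertex changes the signs of the edges at this vertex.
\item[{[R1]}] One may blow up an edge, or add a leaf, creating a vertex with $e=-1$ and $g=0$. This lowers the Euler numbers of its neighbours by $1$.
\item[{[R3]}] In a tree, a vertex of valency two with $e=g=0$ may be absorbed. Its neighbours merge, and their decorations add up.
\item[{[R6]}] Let a leaf with $e=g=0$ be attached to a vertex of genus $0$ all of whose edges are separating. Then $M_\Gamma$ is the connected sum of the manifolds of the components left after deleting these two vertices.
\end{itemize}

\subsection{Families of $1$-convex spaces}

A complex space is \textbf{$1$-convex} if it is a proper modification of a Stein space at finitely many points. This property depends only on the reduced space.

\begin{theorem}[Riemenschneider \cite{Rie76}, Knorr--Schneider \cite{KS71}]\label{thm convex}
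Let $t\colon Y\to\C$ be a holomorphic function with $1$-convex zero fiber. Then every compact subset of this fiber has a holomorphically convex open neighbourhood in $Y$.
\end{theorem}

\begin{theorem}[Laufer \cite{Lau80}, Bogomolov--de Oliveira \cite{BdO97}]\label{thm stein}
A small neighbourhood of the exceptional set in the minimal resolution of a normal surface singularity is the zero fiber of a holomorphic submersion onto a disc whose other fibers contain no compact curve.
\end{theorem}

\section{The function $f$ need not be reduced}

The functions which we construct are not reduced. A base change corrects this without affecting the Milnor fiber.

\begin{lemma}\label{lemma reduced}
Let $(X,0)$ be a normal germ of dimension $3$, and let $f\neq 0$ vanish at $0$ and on the singular locus of $X$. If $\partial F$ is connected, it is a Milnor boundary.
\end{lemma}

\begin{proof}
Let $n$ be a common multiple of the multiplicities of $f$ along the components of $V(f)$. Let $X'$ be the normalization of $\{(p,u)\in X\times\C: f(p)=u^n\}$. It is smooth where $u\neq0$, and the projection identifies $\{u=\delta^{1/n}\}$ with $\{f=\delta\}$. So $F$ is the disjoint union of the Milnor fibers of $u$ at the points of $X'$ above the origin. There is only one such point, because $\partial F$ is connected.

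Near a general point of $V(f)$ we have $f=x^l$, with $x$ a coordinate and $l$ dividing $n$. There, $X'$ consists of the smooth sheets $x=\omega u^{n/l}$, $\omega^l=1$, on which $u$ is a coordinate. Thus $V(u)$ is generically reduced. It has no embedded component since $X'$ is normal, so it is reduced.
\end{proof}

\section{The variety $Y$}\label{section Y}

In this section we associate with an admissible graph $\Gamma$ a smooth threefold $Y$, a compact curve $Z\subset Y$ and a function $t$ vanishing on $Z$.

We first simplify $\Gamma$ using [R1]. Blow up every unpaired edge with both ends in $P$. Then add $e_v-s_v+d_v$ leaves at each $v\in P$, this number being computed in the original graph. Put all the new vertices in $N$, where they are isolated. The graph remains admissible, and from now on
\begin{equation}\label{eq normal}
s_v=0\quad\text{and}\quad e_v=-d_v\qquad\text{for all }v\in P.
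\end{equation}

\subsection{The blocks}

\paragraph{Vertices of $P$.} Fix a large integer $m$. For $v\in P$, let $A_v$ be a copy of $\Pp^1$ with $k_v:=g_v+1$ distinguished points, called \textbf{points at infinity}. Let $L_v=\mathcal{O}_{A_v}(-mk_v)$, and let $\sigma_v$ be a section of $L_v^{-2}$ vanishing to order $2m$ at each of these points. Let $Y_v$ be the total space of $L_v\oplus L_v$, with zero section $A_v$ and with the function
$$t(x,y)=\sigma_v\,xy.$$
Near a point at infinity there are coordinates $(z,x,y)$ with $t=z^{2m}xy$. Near any other point of $A_v$ there are coordinates with $t=xy$. In both cases $z$ is a coordinate on $A_v$, and $x,y$ are linear coordinates on the two summands.

Choose on $A_v$, away from infinity, one \textbf{marked point} for each pair at $v$ and one for each edge from $v$ to $N$. Around the marked points and the points at infinity, fix coordinates as above over disjoint discs $\{|z|<2\}$.

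\paragraph{Pairs.} For each pair, take a copy of
$$U=\{(z,z',x,y)\in\C^4: zz'=x+y\}\cong\C^3,\qquad t=xy.$$
The critical locus of $t$ is the nodal curve $\{x=y=0\}$, which is the union of the $z$-axis and the $z'$-axis.

\paragraph{Vertices of $N$.} By holomorphic plumbing, there is a smooth surface $S$ containing a curve $\bigcup_{w\in N}E_w$ whose dual graph is the full subgraph on $N$. By \cite{Gra62}, $S$ is a resolution of finitely many normal germs. Apply Theorem \ref{thm stein} to their minimal resolutions, taking the trivial family for a smooth germ. Then perform in this family the blow-ups which lead to $S$. At each step, use a section through the center which avoids the earlier exceptional divisors outside the zero fiber.

This gives a submersion $t\colon Y_N\to\C$ with zero fiber $S$. Over $t\neq0$, the threefold $Y_N$ is the blow-up along disjoint sections of a family without compact curves.

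\subsection{The gluing}

For a pair joining $v$ and $w$, delete from $Y_v$ and $Y_w$ the parts $\{|z|\leq1/2\}$ around the two corresponding marked points. Insert a neighbourhood in $U$ of the part $|z|,|z'|<2$ of the nodal curve. Along the annulus $1/2<|z|<2$ of the $z$-axis, the functions $(z,x,y)$ are coordinates on $U$, and we identify them with the coordinates of $Y_v$. Along the annulus of the $z'$-axis, we identify the coordinates of $Y_w$ with
$$(z',x,y)\ \text{ if the pair has sign }\oplus,\qquad (z',y,x)\ \text{ if it has sign }\ominus.$$

For an edge joining $v\in P$ and $w\in N$, choose a general point of $E_w$. Take coordinates $(\eta,\zeta,t)$ on $Y_N$ centered there, defined for $|\eta|<1$, with $E_w=\{\zeta=t=0\}$. Charts for different edges are chosen disjoint. Delete the part $\{|\eta|\leq1/2\}$. If the edge has sign $\oplus$, replace it with a neighbourhood of the disc $\{z=y=0,\ |x|<1\}$ at the corresponding marked point of $Y_v$, glued along $1/2<|x|<1$ by
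$$(\eta,\zeta,t)=(x,z,xy).$$
If the sign is $\ominus$, exchange the roles of $x$ and $y$. The new discs close up $E_w$ again to a curve $C_w\cong E_w$.

All the gluings preserve $t$. After shrinking the blocks around the curves, we obtain a complex manifold $Y$, a function $t$, and a connected compact curve
$$Z=\bigcup_{v\in P}A_v\cup\bigcup_{w\in N}C_w.$$
We regard $Y$ as a germ along $Z$.

\subsection{The zero fiber}

Let $W$ be the reduced zero fiber of $t$. It is the union of the planes lying over the points at infinity and of a surface $W'$. Along $\bigcup A_v$, the surface $W'$ has the two smooth local sheets $\{y=0\}$ and $\{x=0\}$. Elsewhere it is smooth. Its normalization $D$ is therefore a smooth surface, possibly disconnected. The preimage $\widetilde Z\subset D$ of $Z$ consists of the curves $C_w$ and of two copies of each $A_v$. We write $A_v^+$ for the copy in the sheet $\{y=0\}$ of $Y_v$, and $A_v^-$ for the other one.

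\begin{lemma}\label{lemma D}
The curve $\widetilde Z$ has simple normal crossings, with
$$C_w^2=e_w,\qquad (A_v^+)^2=(A_v^-)^2=-mk_v-d_v/2.$$
The edges of its dual graph $\widetilde\Gamma$ are:
\begin{enumerate}
\item the edges of $\Gamma$ with both ends in $N$;
\item for each edge from $v\in P$ to $w\in N$, an edge from $C_w$ to $A_v^+$ if the sign is $\oplus$, and to $A_v^-$ if it is $\ominus$;
\item for each pair joining $v$ and $w$, two edges $A_v^+A_w^+$, $A_v^-A_w^-$ if the sign is $\oplus$, and $A_v^+A_w^-$, $A_v^-A_w^+$ if it is $\ominus$.
\end{enumerate}
For $m$ large, $\widetilde\Gamma$ is negative definite.
\end{lemma}

\begin{proof}
Each sheet of $\{t=0\}$ in $U$ is a plane with coordinates $(z,z')$, in which the two axes cross transversally. The list of edges is then read off from the gluings.

The identifications $(\eta,\zeta)=(x,z)$ or $(y,z)$ extend over the deleted discs of $S$. So $C_w\subset D$ and $E_w\subset S$ have isomorphic neighbourhoods. Before the insertion of the blocks $U$, the normal bundle of $A_v^+$ is $L_v$. Each insertion replaces the normal coordinate $x$ by $z'=x/z$, which lowers the degree by one. There are $d_v/2$ insertions. The same holds for $A_v^-$.

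When $m$ grows, the numbers $(A_v^\pm)^2$ tend to $-\infty$ and the rest of the intersection matrix is fixed. Since the block on $N$ is negative definite, so is the whole matrix for large $m$.
\end{proof}

\section{The contraction step}

We now contract $Z$ to a point, and check that the nonzero fibers of $t$ remain smooth.

\begin{lemma}\label{lemma W}
A suitable neighbourhood of $Z$ in $W$ is $1$-convex, with exceptional set $Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma D} and \cite{Gra62}, the curve $\widetilde Z$ is exceptional in $D$. So it is the common zero set of finitely many holomorphic functions on a neighbourhood. The two local sheets of $W'$ meet along a reduced curve; in the block $U$, the quotient by the ideal $(x,y)$ is $\C\{z,z'\}/(zz')$. Hence functions on $D$ which vanish on $\widetilde Z$ descend to $W'$.

Each plane over a point at infinity meets $W'$ along its two axes, with the reduced structure. Our functions therefore extend to $W$. For each plane, add the function equal to $xy$ on this plane and to $0$ on the rest of $W$. We obtain a holomorphic map from $W$ to an affine space whose zero fiber is the compact set $Z$. Its restriction to a suitable neighbourhood of $Z$ is then proper over a small ball. Near $Z$, the only compact curves of $W$ lie in $Z$, because this holds in $D$ and the planes contain none. The Stein factorization of the map is the required modification.
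\end{proof}

By Theorem \ref{thm convex}, we may take $Y$ holomorphically convex and as close to $Z$ as we wish. Let $\pi\colon Y\to X$ be its Remmert reduction. The space $X$ is normal, $Z$ is the fiber of $\pi$ over a point $0$, and $t=f\circ\pi$ for a holomorphic function $f$. By semicontinuity, the fibers of $\pi$ near $0$ have dimension at most one.

\begin{lemma}\label{lemma curves}
If $Y$ is small enough, every irreducible compact curve $\Xi\subset Y\setminus W$ lies in the part of $Y$ coming from $Y_N$.
\end{lemma}

\begin{proof}
The function $t$ is a nonzero constant on $\Xi$. Let $A_v^\circ$ be the complement in $A_v$ of the discs $\{|z|\leq1\}$ around the marked points. The part of $\Xi$ lying over $A_v^\circ$ projects properly to $A_v^\circ$, so its image is analytic. This image misses the points at infinity, over which $t=0$. As $A_v^\circ$ is connected, the image is discrete. If it were not empty, $\Xi$ would lie in a fiber $\C^2$ of $Y_v$, which is impossible. So $\Xi$ has no point over $A_v^\circ$.

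Consider next the marked point of an edge from $v$ to $N$, say of sign $\oplus$, and the part $\Omega=\{|z|<2,\ |x|<1\}$ of $Y$. We have just seen that $|z|\leq1$ on $\Xi\cap\Omega$. Hence $x$ maps $\Xi\cap\Omega$ properly to the unit disc. It misses $0$, because $xy=t\neq0$. The same argument shows that $\Xi\cap\Omega$ is empty.

Thus $\Xi$ lies either in $Y_N$ or in one of the blocks $U\cong\C^3$, and the latter contain no compact curve.
\end{proof}

\begin{prop}\label{prop X}
The germ $(X,0)$ is normal of dimension $3$, and $X\setminus\{0\}$ is smooth. For any rug function $\rho$ of $Z$, the boundary of the Milnor fiber of $f$ is diffeomorphic to $\{t=\delta,\ \rho=\eps\}$.
\end{prop}

\begin{proof}
By Lemmas \ref{lemma W} and \ref{lemma curves}, the only curves contracted by $\pi$ outside $Z$ are exceptional fibers of the blow-ups along disjoint sections which define $Y_N$ over $t\neq0$. Near such a curve, $\pi$ is the corresponding blow-down. Elsewhere outside $Z$ it is an isomorphism. Hence $X\setminus\{0\}$ is smooth of dimension $3$. These curves tend to $Z$ when $t$ tends to $0$, so $\pi$ is an isomorphism over $\partial F$. Finally, $\|\pi\|^2$ is a rug function, and Lemma \ref{lemma rug} applies.
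\end{proof}

\section{The boundary of the Milnor fiber}

It remains to identify $\partial F$ for the function $f$ just constructed.

\begin{prop}\label{prop boundary}
The oriented manifold $\partial F$ is diffeomorphic to $M_\Gamma$.
\end{prop}

\begin{proof}
Using a subanalytic partition of unity, choose $\rho$ equal to $|x|^2+|y|^2$ over neighbourhoods of the discs $\{|z|\leq1\}$ around the points at infinity.

Outside the interiors of these discs, $t$ is a submersion along $W\setminus Z$, and $W\setminus Z$ coincides with $D\setminus\widetilde Z$. By Ehresmann's theorem, the corresponding part of $\partial F$ is diffeomorphic to the corresponding part of $\{\rho=\eps\}\subset D$. This is the disjoint union of the plumbed manifolds of the components of $\widetilde\Gamma$, with $k_v$ fibered solid tori removed from each of the pieces $A_v^+$ and $A_v^-$. The new boundary tori have angular coordinates $(\arg z,\arg x)$ and $(\arg z,\arg y)$ respectively.

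Over one of the discs, $\partial F$ is
$$\{z^{2m}xy=\delta,\ |x|^2+|y|^2=\eps,\ |z|\leq1\}.$$
The moduli $(|x|,|y|)$ run through the arc $|x||y|\geq\delta$ of a circle, and they determine $|z|$. The arguments run through the torus
\begin{equation}\label{eq torus}
\arg y=-\arg x-2m\arg z.
\end{equation}
So this part is a thickened torus. It glues a boundary torus of the piece $A_v^+$ to one of the piece $A_v^-$, keeping $\arg z$ fixed and following \eqref{eq torus}.

This gluing sends fibers to fibers and reverses their orientation. Apply [R0] at every $A_v^-$. The pieces $A_v^+$ and $A_v^-$ then form a single oriented circle bundle. Its base is made of two spheres joined by $k_v$ tubes, so it has genus $k_v-1=g_v$.

We compute its Euler number. Relative to the sections $\arg x=0$ and $\arg y=0$ on the new tori, the two halves have Euler numbers $(A_v^+)^2$ and $(A_v^-)^2$. By \eqref{eq torus}, the section $\arg x=0$ is glued to the section $y=z^{-2m}$, up to a positive factor. An extension of the latter has $-2m$ zeros in the disc $|z|\leq1$, counted with signs. Therefore it has $2m$ more zeros outside the disc than an extension of $\arg y=0$. The total Euler number is
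$$(A_v^+)^2+(A_v^-)^2+2mk_v=-d_v=e_v,$$
by Lemma \ref{lemma D} and \eqref{eq normal}.

All the edges of $\widetilde\Gamma$ have sign $\oplus$. After the moves [R0], an edge has sign $\ominus$ exactly when one of its ends, and only one, is some $A_v^-$. By the list in Lemma \ref{lemma D}, we recover the edges of $\Gamma$ with their signs.
\end{proof}

Theorem \ref{thm admissible} follows from Propositions \ref{prop X} and \ref{prop boundary} and Lemma \ref{lemma reduced}.

\begin{rk}
Before the base change of Lemma \ref{lemma reduced}, the germ $(X,0)$ has at most an isolated singularity. So Theorems \ref{thm virtual} and \ref{thm admissible} also hold for the class studied in \cite{FM14}, where $X\setminus\{0\}$ is smooth and the holomorphic function $f$ need not be reduced.
\end{rk}

\section{Finite coverings of graph manifolds}

In this section we show that every graph manifold has a finite cover with an admissible graph, and we deduce Theorem \ref{thm virtual}.

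We use two standard facts. First, let $\Sigma$ be a compact orientable surface of positive genus, with a positive integer $n_c$ attached to each boundary circle $c$. Then $\Sigma$ has a finite connected cover in which every circle above $c$ has degree $n_c$. Indeed, the orbifold obtained by filling in cone points of orders $n_c$ is finitely covered by a closed surface \cite{Sco83}. This surface has positive genus, so after a further covering the degree is divisible by any prescribed integer.

Second, suppose that a $3$-manifold is cut along tori, and that we are given a finite cover of each piece. Assume that for each torus $T$, all the tori above $T$, on both sides, correspond to the same subgroup of $\pi_1(T)$. Take enough copies of each cover to make the total degrees equal. They can then be glued to a finite cover of the manifold, of which we keep one component.

\begin{prop}\label{prop prime}
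Every prime graph manifold $M$ has a finite cover $M_\Gamma$ with $\Gamma$ admissible.
\end{prop}

\begin{proof}
If $M$ is a Seifert manifold, it is finitely covered by a circle bundle over a closed orientable surface. A graph with one vertex is admissible: put the vertex in $N$ if its Euler number is negative, and in $P$ otherwise. If $M$ is a Sol manifold, it is finitely covered by a torus bundle whose monodromy has trace at least $3$. With either orientation, this bundle is the link of a cusp singularity \cite{Neu81}, and we take $P=\emptyset$.

In the remaining case, after a finite covering, the pieces of the JSJ decomposition of $M$ are products $\Sigma_v\times\Sp^1$, with $\Sigma_v$ orientable of positive genus \cite[Lemma 2.1]{KL98}. Passing to a bipartite cover of the dual graph, we may assume that no piece is glued to itself. These properties are preserved in the following three steps.

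\emph{Step 1: a plumbing graph with $\oplus$ edges.} On a torus between two pieces, the fibers $h_v$ and $h_w$ have a nonzero intersection number $b$. Cover each $\Sigma_v$ with degree $|b|$ on the corresponding boundary circles. On both sides of the torus, the induced subgroup is $\langle h_v,h_w\rangle$, so the covers can be glued. Adjacent fibers now meet once. Hence $M=M_\Gamma$, where $\Gamma$ is connected, has no loops, and has positive genera. After passing to a component of the double cover of $\Gamma$ defined by the signs, and applying [R0], all the edges have sign $\oplus$.

\emph{Step 2: Euler numbers and valencies.} Let $Q$ be the intersection matrix of $\Gamma$. If it is negative definite, then $\Gamma$ is admissible. Otherwise its largest eigenvalue $\lambda$ is nonnegative. By the Perron--Frobenius theorem, $\lambda$ is simple and has a positive eigenvector. So there is a vector $q$ of positive integers with $Qq\geq0$: if $\lambda=0$ the eigenline is rational, and if $\lambda>0$ we approximate it by a rational line. Write $m_v=\ell/q_v$, where $\ell$ is a common multiple of the $q_v$.

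Take a cover of $\Sigma_v$ of degree $n_v$ divisible by $m_v$, in which each circle facing a vertex $w$ has degree $m_w$. The pulled back bundle has relative Euler number $n_ve_v$. It is therefore the quotient by $\Z/m_v$ of the bundle with relative Euler number $n_ve_v/m_v$, compatibly with the boundary sections. This last bundle covers the piece at $v$, and the induced subgroup on a torus facing $w$ is $\langle m_vh_v,m_wh_w\rangle$. This expression is symmetric, so the covers can be glued.

The result is again plumbed with $\oplus$ edges. At a vertex above $v$, the sum of the Euler number and the valency is
$$\frac{n_ve_v}{m_v}+\sum_{\text{edges }vw}\frac{n_v}{m_w}=\frac{n_v}{\ell}\,(Qq)_v\geq0.$$

\emph{Step 3: pairs.} Since the genera are positive, each base has a connected double cover which is trivial over every boundary circle. Glue the corresponding double covers of the pieces. Each Euler number is doubled, and each edge is replaced by two parallel $\oplus$ edges, which we take as a pair. Put all the vertices in $P$. Then $s_v=0$, the number $d_v$ is the valency, and $e_v\geq-d_v$ by Step 2.
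\end{proof}

\begin{lemma}\label{lemma sum}
If $\Gamma_1$ and $\Gamma_2$ are admissible, then $M_{\Gamma_1}\#M_{\Gamma_2}$ has an admissible graph.
\end{lemma}

\begin{proof}
Join a new vertex $c$ of genus $0$, by $\oplus$ edges, to one vertex of $\Gamma_1$, to one vertex of $\Gamma_2$, and to a new leaf with $e=g=0$. Put $c$ in $N$ and the leaf in $P$. The graph is admissible when $e_c$ is sufficiently negative. It represents the connected sum by [R6].
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm virtual}]
A Milnor boundary is a graph manifold by \cite{Cur19a}, hence so is any oriented manifold which it finitely covers.

Conversely, let $M=M_1\#\cdots\#M_k$ be the prime decomposition of a graph manifold. Let $M_i'\to M_i$ be the covers given by Proposition \ref{prop prime}. Take copies of the $M_i'$ with equal total degrees, and glue them along the lifts of the spheres of the decomposition. A component of the result is a finite cover of $M$. It is a connected sum of copies of the $M_i'$ and of $\Sp^1\times\Sp^2$, the latter being given by one vertex with $e=g=0$. By Lemma \ref{lemma sum} and Theorem \ref{thm admissible}, it is a Milnor boundary.
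\end{proof}

\section{Seifert manifolds with three singular fibers}

This section proves Theorem \ref{thm seifert}. We write $M=M(e_0;r_1,r_2,r_3)$ and assume $e\neq0$. Then $M$ is an irreducible rational homology sphere, it contains no incompressible torus, and $\pi_1(M)$ is not cyclic. Moreover, all the Seifert fibrations of $M$ with orientable base have the invariants $(e_0;r_1,r_2,r_3)$. See \cite{Orl72, Sco83}.

\subsection{Realization}

If $e<0$, the star-shaped graph is negative definite. If $e_0\geq0$, put its central vertex in $P$ and its legs in $N$. In both cases Theorem \ref{thm admissible} applies.

For the third case we use the classical fact that the boundary at infinity of a smooth affine surface bounds a Milnor fiber on a cone; compare \cite{GS26}. The comparison of continued fractions below is a variant of \cite[Lemma 3.2]{LL11}.

\begin{prop}
If $e_0=-1$ and $r_1+r_2\geq1$, then $M$ is a Milnor boundary.
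\end{prop}

\begin{proof}
Put $u_i=1-r_i$. Then $-M$ is given by the star with center $-2$ and legs $u_1,u_2,u_3$, and $u_1\leq1-u_2$. Let $\tau$ be a fraction of least denominator in $[u_1,1-u_2]$. Put $(\tau_1,\tau_2,\tau_3)=(\tau,1-\tau,1)$, so that $u_i\leq\tau_i$.

Fix $i$ and write $1/\tau_i=[c_1,\dots,c_j]$. The numbers $1/[c_1,\dots,c_{j-1},x]$ with $x>c_j$ fill an open interval $(\tau_i^-,\tau_i)$. Here $\tau_i^-$ is $0$ if $j=1$, and otherwise has a smaller denominator than $\tau_i$. By the choice of $\tau$, we have $\tau_i^-<u_i$. So either $u_i=\tau_i$, or
\begin{equation}\label{eq fraction}
1/u_i=[c_1,\dots,c_{j-1},b_j,\dots,b_n]\quad\text{with }b_j>c_j.
\end{equation}

In $\Pp^1\times\Pp^1$, take two fibers $A,A'$ of one ruling and three fibers $G_0,G_1,G_2$ of the other. Blow up $A'\cap G_1$ and $A'\cap G_2$, so that $A^2+A'^2=-2$. The strict transform of $G_2$ is the chain $(-1)$ of $\tau_3$, attached to $A$. Since $\tau_1+\tau_2=1$, further blow-ups of nodes of the fiber $G_1$ turn it into the chain of $\tau_1$, attached to $A$, and the chain of $\tau_2$, attached to $A'$, with their last curves joined by a $(-1)$-curve.

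When $u_i\neq\tau_i$, we turn the chain of $\tau_i$ into that of $u_i$ using \eqref{eq fraction}. Blow up $b_j-c_j$ general points of its last curve. If $n>j$, take one of the new exceptional curves as the next curve of the chain, blow up $b_{j+1}-1$ general points on it, and continue in this way.

Let $R$ be the resulting projective surface, and let $H\subset R$ be the union of $A$, $A'$, $G_0$ and the three chains. By [R3] applied to $G_0$, the dual graph of $H$ represents $-M$. Every curve of $R$ meets $H$: horizontal curves meet $G_0$, and every component of a fiber meets $H$ by construction. Also $H$ is connected and $(A+nG_0)^2>0$ for large $n$. By the Perron--Frobenius theorem, there is an effective divisor $H'$ with support $H$ which has positive degree on each component of $H$. It is ample by the Nakai--Moishezon criterion.

Contract the zero section in the total space of $\mathcal{O}_R(-H')$. We get a normal germ $(X,0)$ with isolated singularity. The canonical section $s$ of $\mathcal{O}_R(H')$ defines a function $f$ on it, linear on the fibers. Take as rug function the squared norm of a real analytic hermitian metric. Projection to $R$ identifies the Milnor fiber with $\{\|s\|^2\geq\delta^2/\eps\}$, the complement of an open tubular neighbourhood of $H$. Its oriented boundary is $M$, and Lemma \ref{lemma reduced} concludes.
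\end{proof}

\subsection{An open book on the boundary}

\begin{lemma}\label{lemma book}
Every Milnor boundary has a Stein fillable contact structure supported by an open book whose binding has a graph manifold as exterior.
\end{lemma}

\begin{proof}
Let $g$ be a companion of $f$ in the sense of \cite[Section 4]{Cur19a}, for example a general linear form. As shown there, $F$ may be replaced by a manifold with corners $F\cap\{|g|\leq\eta\}$, on which $g$ has finitely many critical values and is a fibration along the sphere $\|p\|^2=\eps$. The critical set is then compact and analytic, hence finite. A local Morse perturbation turns $g$ into a Lefschetz fibration over the disc. So $\partial F$ has an open book with binding $\{g=0\}$ whose monodromy is a product of right-handed Dehn twists. The supported contact structure is Stein fillable \cite{LP01, Gir02}.

The identification of $\partial F$ with a plumbed manifold in \cite{Cur19a} preserves the set $\{g=0\}$. It takes this set to a union of fibers, represented there by the arrowheads of the graph (Sections 11 and 12). Its exterior is therefore a graph manifold.
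\end{proof}

Suppose that $M$ is a Milnor boundary, and let $(\Sigma,\phi)$ be such an open book. By Thurston's hyperbolization theorem, $\phi$ has no pseudo-Anosov piece. So we may assume that $\phi$ preserves a union $\mathcal{A}$ of disjoint annuli, including a collar of $\partial\Sigma$, and has finite order outside $\mathcal{A}$. This cuts $M$ into thickened tori, solid tori around the binding, and the components of the mapping torus of $\overline{\Sigma\setminus\mathcal{A}}$. We call the latter \textbf{periodic pieces}. They are Seifert fibered by the suspension flow, over oriented bases.

\begin{lemma}\label{lemma piece}
There is a periodic piece $M_0$ whose complement is a union of solid tori $V_i$, and whose fibration extends to a Seifert fibration of $M$.
\end{lemma}

\begin{proof}
Every torus in $M$ is separating and compressible. As $M$ is irreducible, one of its sides is either a solid torus or a nontrivial knot exterior contained in a ball. Call such a side \emph{small}. The image of its fundamental group in $\pi_1(M)$ is cyclic and equal to the image of that of the torus. Since $\pi_1(M)$ is not cyclic, exactly one side of each torus is small.

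The dual graph of our decomposition is a tree. Orient each edge away from its small side, and let $M_0$ be a sink. All the components $V_i$ of its complement are small. The piece $M_0$ is periodic, since otherwise some torus would have two small sides.

Suppose that some $V_i$ is a solid torus whose meridian is a fiber of $M_0$. Then, as in [R6], $M$ is a connected sum of lens spaces, copies of $\Sp^1\times\Sp^2$, and Dehn fillings of the other $V_j$. These fillings have cyclic groups, since the $V_j$ are small. As $M$ is irreducible, $\pi_1(M)$ would be cyclic, which is false.

So the fibration extends to the union $M_1$ of $M_0$ and of those $V_i$ which are solid tori. Suppose that $M_1\neq M$. It is not a solid torus, as its boundary would have two small sides. Being Seifert fibered, it then has incompressible boundary. So do the remaining $V_i$, and $M$ would contain an incompressible torus. Hence $M_1=M$.
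\end{proof}

\subsection{The obstruction}

A contact structure on $M$ is \textbf{zero-twisting} if some Legendrian knot isotopic to a regular fiber has contact framing equal to the framing given by the fibration. We use three known results.
\begin{enumerate}
\item[(a)] (Honda \cite{Hon00}) Consider a tight solid torus with convex boundary. Starting from the dividing slope of the boundary, turn in the sense in which characteristic foliations of parallel tori turn when one moves inwards. Every slope met strictly before the meridian is the dividing slope of a convex torus parallel to the boundary.
\item[(b)] (Wu \cite[Theorem 1.4]{Wu06}) If $e_0\leq-2$, no tight contact structure on $M$ is zero-twisting.
\item[(c)] (Matkovič \cite[Theorem 1.1]{Mat16}, with \cite{LS07}) If $e_0=-1$ and $M$ has a Stein fillable zero-twisting contact structure, then $r_i+r_j\geq1$ for some $i\neq j$.
\end{enumerate}

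\begin{prop}\label{prop twisting}
If $M$ is a Milnor boundary and $e>0$, then the contact structure of Lemma \ref{lemma book} is zero-twisting for the fibration of Lemma \ref{lemma piece}.
\end{prop}

\begin{proof}
Choose a $1$-form $\beta$ on $\Sigma$ with $d\beta>0$, positive on $\partial\Sigma$. Let $n$ be the order of $\phi$ outside $\mathcal{A}$. Replace $\beta$ by the average of the forms $(\phi^j)^*\beta$, for $0\leq j<n$. It keeps these two properties, and now $\phi^*\beta=\beta$ outside $\mathcal{A}$. The construction of Thurston and Winkelnkemper \cite{TW75} gives a contact form $\alpha$ supported by the open book, equal on $M_0$ to $\beta+K\,d\theta$. Here $\theta$ is the suspension parameter and $K$ is a large constant.

Rescale $\alpha$ so that its integral over a regular fiber $h$ is $1$. On $M_0$ it is then a connection form, and $d\alpha$ descends to a positive form on the base $B_0$. Let $\mu_i$ be the meridian of $V_i$, oriented as the boundary of a disc which meets the regular fibers positively, say $p_i>0$ times. Extend $\alpha|_{M_0}$ to a connection form on $M$. The Chern--Weil and Stokes formulas give
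$$-e=\int_{B_0}d\alpha+\sum_i\frac1{p_i}\int_{\mu_i}\alpha.$$
(The sign is checked on the Hopf fibration of $\Sp^3$, for which $e=-1$.) Since $e>0$, we have $\int_{\mu_i}\alpha<0$ for some $i$. Write $V=V_i$ and $\mu=\mu_i$.

For a torus $T\subset M_0$ made of fibers and parallel to $\partial V$, let $a$ be the integral of $\alpha$ over the class $\mu$ on $T$. The form $\alpha|_T$ is closed and invariant, so the characteristic foliation of $T$ is linear, with direction
$$\mu-a\,h\in H_1(T;\R).$$
As $d\alpha>0$ on $B_0$, the number $a$ strictly decreases when $T$ moves towards $V$. The inward sense of rotation is thus the one which takes $\mu$ to $h$ and then to $-\mu$. Choose $T$ close to $\partial V$, with $a$ rational and negative, and perturb it to a convex torus of the same slope. The direction $\mu+|a|h$ lies between $\mu$ and $h$. Turning inwards from it, one meets $h$ before the meridian.

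The contact structure is tight, being Stein fillable. By (a), the solid torus bounded by $T$ contains a convex torus, parallel to $T$, whose dividing curves are parallel to $h$. Put this torus in standard form. A Legendrian divide on it is isotopic to a regular fiber. Its contact framing is the framing given by the torus, which is that of the fibration.
\end{proof}

We can now finish the proof of Theorem \ref{thm seifert}. Let $M$ be a Milnor boundary with $e>0$. By Proposition \ref{prop twisting} and (b), we have $e_0\geq-1$. If $e_0=-1$, then (c) gives $r_1+r_2\geq1$. \hfill$\square$

\appendix
\section{Rug functions}\label{appendix}

We prove Lemma \ref{lemma rug}, following the method of Durfee \cite{Dur83}.

Let $\rho_0$ and $\rho_1$ be rug functions. Near $Z$, stratify $t^{-1}(0)$ so that Thom's condition $a_t$ holds \cite{Hir77}. At points of $t^{-1}(0)\setminus Z$ close to $Z$, no convex combination of $d\rho_0$ and $d\rho_1$ vanishes on the tangent space of the stratum. Otherwise, the curve selection lemma would give an analytic arc of such points, contained in one stratum and tending to $Z$. Along this arc both functions have positive derivative near $Z$, a contradiction.

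Choose $\eps_1$ small, and then $\eps_0$ such that $\{\rho_0\leq\eps_0\}\subset\{\rho_1<\eps_1\}$. On the compact set $\{\rho_0\geq\eps_0,\ \rho_1\leq\eps_1\}$, condition $a_t$ transfers the above property to the fibers $\{t=\delta\}$ with $\delta$ small. A partition of unity gives a vector field on such a fiber along which both functions increase. Its flow carries the level $\rho_0=\eps_0$ onto the level $\rho_1=\eps_1$, preserving orientations.

The same argument, without $t$, compares the levels of two rug functions of a curve in a smooth surface. Over a disc of the curve where both functions are the squared modulus of a normal coordinate, the vector field may be taken radial in that coordinate. Hence the circles over such a disc are fibers of the plumbing, as used in Proposition \ref{prop boundary}.

\end{document}
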